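\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Th}{\mathtt{Th}}
\newcommand{\Lr}{\mathcal{L}_r}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\begin{document}
\title[Finite Undecidability: A Short Proof]{Finite Undecidability in Fields:\\ A Short Proof for PAC, PRC \& P$p$C Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tyrrell proved that PAC and PRC fields are \emph{finitely undecidable}: no finite set of sentences true in such a field has a decidable set of consequences. We give one short proof of both results. The fields that interpret graphs are built directly as unions of chains of function fields, with no use of projective groups, Frattini covers, Artin--Schreier structures or the model theory of profinite groups. A small addition shows that P$p$C fields are finitely undecidable too, a case Tyrrell left open.
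\end{abstract}

\maketitle

\section{Introduction}

\noindent Behind this paper lies a question raised in \cite{tyrrell}:

\begin{prob}
Is every infinite field finitely undecidable?
\end{prob}

\noindent We work throughout in the language of rings $\Lr$, and the term has the following meaning.

\begin{definition}
A field $K$ is \emph{finitely undecidable} if, for each finite $\Sigma\subseteq\Th(K)$, the set of consequences of $\Sigma$ is undecidable.
\end{definition}

The theory of such a field cannot be finitely axiomatised. Ziegler \cite{ziegler} established the property for algebraically closed, real closed and $p$-adically closed fields. Tyrrell \cite{tyrrell}, acting on a suggestion of Hrushovski, showed that \emph{every PAC field and every PRC field is finitely undecidable}. His proof builds on the undecidability theorems of Cherlin, van den Dries \& Macintyre \cite{cdm}, Ershov \cite{ershov} and Haran \cite{haran}. It axiomatises $K$ through the cotheory of its absolute Galois group $G_K$, passes to a maximal pro-$\mathcal{C}$ quotient of $G_K$, and takes the free product with the universal Frattini cover of a group coding a graph. A realisation theorem \cite{lvdd,hj} then supplies a field. For PRC fields, quotients and products must first be developed for projective Artin--Schreier structures.

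In \S\ref{main} we reprove the theorem without these steps, in every characteristic and degree of imperfection (\emph{Corollary \ref{maincor}}). We start from a Galois extension of function fields over $K$ whose group $H$ codes a finite graph and has order divisible only by large primes. We enlarge the base as far as possible while keeping $K$ existentially closed in the top field. The result is a PRC field whose separable extensions of small degree come from $K$, and whose separable extensions of odd prime degree come from the \emph{direct} product $H\times G_K$. The first property makes it a model of $\Sigma$, and the second lets it interpret the graph. We never determine its absolute Galois group, and orderings need no separate treatment because they extend along extensions of odd degree.

Beyond textbook algebra and model theory, the proof quotes three classical results (\emph{Theorems \ref{lavrov}, \ref{prestel} \& \ref{elem}}), on which \cite{tyrrell} also rests. Unlike \cite{tyrrell} we interpret only finite graphs, and we use a parameter; the undecidability obtained is the same. In \S\ref{padic}, which is not needed for the main theorem, we extend the argument to P$p$C fields. Efrat \cite{efrat} proved their common theory undecidable, and \cite[\S5]{tyrrell} shows that the bounded ones are not finitely axiomatisable.

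Several ideas are borrowed. Coding graphs with primes too large for $\Sigma$ to detect is the strategy of \cite{tyrrell}. Our group $H$ is a pared-down form of the groups of \cite{cdm,ershov}; see \cite[Chapter 28]{fj}, and \cite{ramsey} for a recent analysis. A chain construction followed by an ultraproduct is the pattern of \cite{ziegler}. \emph{Lemma \ref{split}} is a version of the field crossing argument familiar from \cite{fj}. Sj\"ogren \cite{sjogren} and Hoffmann \& Kowalski \cite{hk} obtained PAC fields from existentially closed group actions, and our construction is an analogue relative to $K$.

\section{Preliminaries on Undecidability}

A \emph{graph} is a nonempty set with a symmetric irreflexive relation. A theory is \emph{hereditarily undecidable} if all its deductively closed subtheories are undecidable.

\begin{thm}[Lavrov \cite{lavrov}; see {\cite[Theorem 3.3.3]{eltt}}]\label{lavrov}
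No recursive set of sentences contains every sentence true in all graphs and omits every sentence false in some finite graph.
\end{thm}

A class $\mathbb{K}$ of fields \emph{interprets the finite graphs uniformly} if there are $\Lr$-formulae $\delta(\bar x,\bar z)$, $\epsilon(\bar x,\bar y,\bar z)$, $\eta(\bar x,\bar y,\bar z)$ with the following property. For every finite graph $\Gamma$ there are $L\in\mathbb{K}$ and a value of $\bar z$ in $L$ for which the three formulae define the vertices, equality and edges of a copy of $\Gamma$. The next statement is standard.

\begin{cor}\label{undec}
If $\mathbb{K}$ interprets the finite graphs uniformly, then $\Th(\mathbb{K})$ is hereditarily undecidable.
\end{cor}

\begin{proof}
For a sentence $\varphi$ about graphs, let $\varphi^*$ say: ``for all $\bar z$, if $\delta,\epsilon,\eta$ define a graph, then that graph satisfies $\varphi$''. Let $S\subseteq\Th(\mathbb{K})$ be deductively closed. If $\varphi$ holds in all graphs, then $\varphi^*$ is logically valid and lies in $S$. If $\varphi$ fails in a finite graph, then $\varphi^*\notin S$. Hence $\{\varphi:\varphi^*\in S\}$ is not recursive, and neither is $S$.
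\end{proof}

\section{Pseudo-Algebraically \& Pseudo-Real Closed Fields}\label{main}

A field $K$ is \emph{PRC} if each geometrically irreducible $K$-variety that has a smooth point in every real closure of $K$ has a $K$-point. We allow any characteristic, so the \emph{PAC} fields are exactly the PRC fields with no ordering.

\subsection{Background}
Write $K^s$ and $\widetilde K$ for the separable and algebraic closures of $K$, and $K\prec_\exists M$ if $K$ is existentially closed in $M$. An extension $M/K$ is \emph{totally real} if every ordering of $K$ extends to $M$. Finite extensions of odd degree are totally real. If $K\prec_\exists M$, then $M$ embeds over $K$ in an ultrapower of $K$, so $M/K$ is regular and totally real. The converse characterises PRC fields.

\begin{thm}[{\cite[Theorems 1.2 \& 4.1]{prestel}; \cite[\S11.3]{fj}}]\label{prestel}
A field $K$ is PRC if and only if $K\prec_\exists M$ for every regular, totally real extension $M/K$. The PRC fields form an elementary class.
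\end{thm}

We need one special case of the elementary equivalence theorem; see \cite[Theorem 20.3.3 \& Corollary 20.3.4]{fj} for PAC fields and \cite[Proposition 3]{jarden88} for formally real PRC fields. Degrees of imperfection are taken in $\mathbb{N}\cup\{\infty\}$.

\begin{thm}\label{elem}
Let $L/K$ be a regular extension of PRC fields with the same degree of imperfection. If $L^s=LK^s$, that is, if restriction $G_L\to G_K$ is an isomorphism, then $K\prec L$.
\end{thm}

\subsection{Additional Tools}
The first tool is a finitary form of \emph{Theorem \ref{elem}}.

\begin{definition}
A field $L\supseteq K$ is \emph{$N$-close to $K$} if $L/K$ is regular, the two fields have the same degree of imperfection, and every separable polynomial over $L$ of degree at most $N$ splits over $LK^s$.
\end{definition}

\begin{lem}\label{transfer}
Let $K$ be PRC and $\Sigma\subseteq\Th(K)$ finite. For all large $N$, every PRC field that is $N$-close to $K$ satisfies $\Sigma$.
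\end{lem}

\begin{proof}
Otherwise, choose for each $N$ a PRC field $L_N\not\models\Sigma$ that is $N$-close to $K$. Let $(L^*,K^*)$ be a nonprincipal ultraproduct of the pairs $(L_N,K)$. Regularity is expressed by an axiom scheme, so $L^*/K^*$ is a regular extension of PRC fields with the same degree of imperfection.

For $d\leq N$, the splitting field of a separable polynomial of degree $d$ over $L_N$ lies in $L_NK^s$. As $\Gal(L_NK^s/L_N)\cong G_K$, it is generated over $L_N$ by a root of an irreducible separable polynomial over $K$ of degree at most $d!$. For fixed $d$ this is a first-order property of the pair, so $(L^*)^s=L^*(K^*)^s$. \emph{Theorem \ref{elem}} now gives $L^*\equiv K^*\equiv K$, whereas $L^*\not\models\Sigma$ by \L o\'s's theorem.
\end{proof}

The second tool is a coding of graphs that is unaffected by an arbitrary direct factor.

\begin{cons}\label{group}
Fix primes $q<s<r$ with $r\equiv1\pmod{qs}$. For $n\mid qs$ let $\mu_n\leq\F_r^\times$ be the subgroup of order $n$. Put $D=\F_r\rtimes\mu_{qs}$, a group of affine maps of $\F_r$, and let $U\cong\F_r$ be its group of translations. Then $U$ is its own centraliser in $D$. A normal subgroup meeting $U$ trivially centralises $U$, so every nontrivial normal subgroup of $D$ contains $U$. A \emph{$D$-extension} is a Galois extension with group isomorphic to $D$. As $D$ acts faithfully and transitively on $\F_r$, each $D$-extension is the Galois closure of an extension of degree $r$.

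Let $\Gamma$ be a finite graph with vertex set $X$. Let $Y$ consist of the edges of $\Gamma$ and one extra element $*$, and put
\[
I=\{(x,y)\in X\times Y: y=*\text{ or $x$ is an endpoint of $y$}\},\qquad
H_\Gamma=\F_r^{I}\rtimes(\mu_q^X\times\mu_s^Y).
\]
Here $(a_z)_{z\in X\sqcup Y}$ acts on the coordinate $(x,y)$ of $\F_r^I$ as multiplication by $a_xa_y$.
\end{cons}

Two cyclic extensions of a field $L$, one of degree $q$ and one of degree $s$, are \emph{linked} if some $D$-extension of $L$ contains both. All these fields are taken inside $L^s$.

\begin{lem}\label{code}
Let $\Lambda/L$ be Galois with group $H_\Gamma\times G$, for some profinite group $G$, and suppose $\Lambda$ contains every $D$-extension of $L$. Then $\Gamma$ is interpretable with parameters in $L$, by formulae depending only on $q,s,r$.
\end{lem}

\begin{proof}
Regard each $a_z$ as a character of $H_\Gamma\times G$, and let $C_z$ be the fixed field of its kernel. The $C_z$ are distinct cyclic extensions of $L$, of degree $q$ for $z\in X$ and degree $s$ for $z\in Y$. If $(x,y)\in I$, then $(b,a)\mapsto(b_{(x,y)},a_xa_y)$ maps $H_\Gamma$ onto $D$. Since $a_xa_y$ determines $a_x$ and $a_y$, the fields $C_x$ and $C_y$ are linked by a $D$-extension inside the fixed field of $G$.

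Conversely, let $P\subseteq\Lambda$ be a $D$-extension of $L$ containing some $C_z$, and let $\rho:H_\Gamma\times G\to D$ be the corresponding epimorphism. As $H_\Gamma$ acts nontrivially on $C_z$, the normal subgroup $\rho(H_\Gamma)$ is nontrivial, so contains $U$. Hence $\rho$ maps the Sylow $r$-subgroup $\F_r^I$ of $H_\Gamma$ onto $U$, and maps one of its coordinates, say $(x,y)$, isomorphically onto $U$. Each $g\in H_\Gamma\times G$ acts on this coordinate by the scalar $a_x(g)a_y(g)$, so $\rho(g)$ acts on $U$ by the same scalar. Therefore
\[
\rho^{-1}(U)=\ker a_x\cap\ker a_y.
\]
Since $U=[D,D]$, the maximal abelian subextension of $P/L$ is $C_xC_y$. Its only subextensions of degrees $q$ and $s$ are $C_x$ and $C_y$.

Thus the linked pairs involving any $C_z$ are exactly the pairs $(C_x,C_y)$ with $(x,y)\in I$. So $\Gamma$ is isomorphic to the following graph. Its vertices are the extensions linked to $C_*$, and two distinct vertices are adjacent if they are linked to a common extension other than $C_*$. Finally, code a Galois extension of given degree by the coefficients of the minimal polynomial of a primitive element. Inclusion between coded extensions, and having a given Galois group, are $\Lr$-definable uniformly in all fields. The description above is therefore an interpretation, with a code for $C_*$ as parameter.
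\end{proof}

\subsection{Results}\label{results}
Let $K$ be a countable PRC field. Laurent series extensions are regular and totally real, so by \emph{Theorem \ref{prestel}}
\begin{equation}\label{large}
K\prec_\exists K((t_1))\cdots((t_d))\qquad\text{for every }d.\tag{$\dagger$}
\end{equation}
The next two lemmas use only \eqref{large} and the countability of $K$.

Fix $N\geq2$ and a finite group $H$ of order prime to $N!$. Let $H$ act on the rational function field $E=K(u_h:h\in H)$ by translating the indices, and let $F$ be the fixed field. Then $F/K$ is finitely generated and $\Gal(E/F)=H$.

\begin{definition}
A field $M\supseteq F$ is \emph{admissible} if $ME:=M\otimes_FE$ is a field and $K\prec_\exists ME$.
\end{definition}

By \eqref{large}, $F$ is admissible. Admissibility passes to subfields containing $F$ and to unions of chains. If $M$ is admissible then $ME/K$ is regular, so
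\begin{equation}\label{product}
\Gal(MEK^s/M)\cong H\times G_K.\tag{$\ddagger$}
\end{equation}

\begin{lem}\label{split}
Let $M$ be admissible and finitely generated over $K$, and let $f\in M[T]$ be monic and separable of degree at most $N$. Then $M$ has a finite admissible extension $M'$ such that $f$ splits over $M'K^s$.
\end{lem}

\begin{proof}
As $ME/K$ is finitely generated and regular, $ME$ is the fraction field of a smooth, finitely generated $K$-algebra $R$. After localising, $R$ contains the coefficients of $f$ and the inverse of its discriminant. Since $K\prec_\exists ME$, there is a $K$-homomorphism $R\to K$. Completing at this smooth rational point embeds $R$ in $K[[t_1,\dots,t_d]]$, and hence $ME$ in $\Omega=K((t_1))\cdots((t_d))$.

The image of $f$ in $K[T]$ is separable; let $K'$ be its splitting field. By Hensel's lemma, $f$ splits over $K'[[t_1,\dots,t_d]]\subseteq K'\Omega$. Let $M_1\subseteq K'\Omega$ be the splitting field of $f$ over $K'M$. The group $\Gal(K'\Omega/\Omega)\cong\Gal(K'/K)$ fixes $M$ pointwise, preserves $K'$ and permutes the roots of $f$. It therefore acts faithfully on $M_1$, with fixed field $M':=M_1\cap\Omega\supseteq M$. Thus
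\[
[M_1:M']=[K':K]=[K'M':M']=[K'M:M].
\]
It follows that $M_1=K'M'$, and that $[M':M]=[M_1:K'M]$ divides $N!$. This degree is prime to $[ME:M]=|H|$, so $M'\otimes_FE=M'\otimes_MME$ is a subfield of $\Omega$. By \eqref{large}, $M'$ is admissible.
\end{proof}

\begin{lem}\label{chain}
There is an admissible field $L$ such that
\begin{enumerate}
\item $L\prec_\exists L'$ for every admissible $L'\supseteq L$;
\item every separable polynomial over $L$ of degree at most $N$ splits over $LK^s$.
\end{enumerate}
\end{lem}

\begin{proof}
We build a chain $F=M_0\subseteq M_1\subseteq\cdots$ of admissible fields, each finitely generated over $K$. Stage $n$ treats either a finite system of polynomial equations and inequations over $M_n$, or a monic separable polynomial over $M_n$ of degree at most $N$. If the system has a solution $\bar c$ in some admissible extension of $M_n$, put $M_{n+1}=M_n(\bar c)$; if not, put $M_{n+1}=M_n$. For a polynomial, take $M_{n+1}$ from \emph{Lemma \ref{split}}. Each $M_n$ is countable, so we can arrange that every system and every such polynomial over $L=\bigcup_nM_n$ is treated at some stage.

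Then $L$ is admissible and (2) holds. An admissible extension of $L$ is an admissible extension of every $M_n$, which gives (1).
\end{proof}

\begin{thm}\label{field}
The field $L$ of Lemma \ref{chain} is PRC and $N$-close to $K$. Every separable extension of $L$ of odd prime degree lies in $LEK^s$.
\end{thm}

\begin{proof}
We claim that \emph{$L\prec_\exists L'$ whenever $L'/L$ is totally real and linearly disjoint from $LE\widetilde K$.} Indeed, $(L'\otimes_FE)\otimes_K\widetilde K=L'\otimes_LLE\widetilde K$ is then a field, so $L'E$ is a field regular over $K$. Each step of the tower $K\subseteq L\subseteq L'\subseteq L'E$ is totally real, the last because $|H|$ is odd. So $L'$ is admissible by \emph{Theorem \ref{prestel}}, and the claim follows from \emph{Lemma \ref{chain}(1)}.

The claim applies to every regular, totally real extension of $L$. Hence $L$ is PRC.

Next let $L(\alpha)/L$ be totally real of prime degree. As $L$ is not existentially closed in $L(\alpha)$, the claim shows that the minimal polynomial of $\alpha$ is reducible over $LE\widetilde K$. This field is normal over $L$, so the irreducible factors all have the same degree, which must be $1$. Thus $\alpha\in LE\widetilde K$. In particular, a separable extension of odd prime degree lies in $LE\widetilde K\cap L^s=LEK^s$.

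It remains to compare degrees of imperfection in characteristic $p>0$. Here all extensions are totally real, so the last paragraph gives $L^{1/p}\subseteq LE\widetilde K$. As $LE\widetilde K/L\widetilde K$ is separable, $L^{1/p}\subseteq L\widetilde K$, that is, $L\subseteq L^p\widetilde K$. By regularity of $L/K$, the fields $L$ and $L^p\widetilde K$ are linearly disjoint over $L^pK$, so $L=L^pK$. By separability, $L^p$ and $K$ are linearly disjoint over $K^p$. Hence $[L:L^p]=[K:K^p]$.
\end{proof}

\begin{cor}[Tyrrell]\label{maincor}
Every PAC field and every PRC field is finitely undecidable. Moreover, if $K$ is PAC (resp.\ PRC) and $\Sigma\subseteq\Th(K)$ is finite, then the theory of the PAC (resp.\ PRC) models of $\Sigma$ is hereditarily undecidable.
\end{cor}

\begin{proof}
By L\"owenheim--Skolem we may assume that $K$ is countable. Take $N\geq2$ as in \emph{Lemma \ref{transfer}}, primes $s>q>N$, and by Dirichlet's theorem a prime $r\equiv1\pmod{qs}$. For each finite graph $\Gamma$ the order of $H_\Gamma$ is prime to $N!$. Let $L_\Gamma$ be the field of \emph{Theorem \ref{field}} for $H=H_\Gamma$. It is a PRC model of $\Sigma$. If $K$ is PAC, then $L_\Gamma\supseteq K$ has no ordering, so is PAC too.

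Each $D$-extension of $L_\Gamma$ is the Galois closure of an extension of degree $r$, so lies in $L_\Gamma EK^s$. By \eqref{product} and \emph{Lemma \ref{code}}, the fields $L_\Gamma$ interpret the finite graphs uniformly. Now apply \emph{Corollary \ref{undec}}.
\end{proof}

\section{Pseudo-\texorpdfstring{$p$}{p}-Adically Closed Fields}\label{padic}

Fix a prime $p$. A $p$-adic valuation need not extend to a $p$-adic valuation along an extension of odd degree. We compensate by linking only through those $D$-extensions from which $p$ is a norm.

\subsection{Background}
A field is \emph{$p$-adically closed} if it is elementarily equivalent to $\Q_p$. Relatively algebraically closed subfields of such a field are again $p$-adically closed \cite{pr}. A \emph{$p$-adic closure} of $K$ is a $p$-adically closed algebraic extension of $K$. The field $K$ is \emph{P$p$C} if each geometrically irreducible $K$-variety that has a smooth point in every $p$-adic closure of $K$ has a $K$-point.

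\begin{thm}[{\cite[Lemma 10.1 \& Proposition 10.4]{jarden91}}]\label{pelem}
The P$p$C fields of characteristic $0$ form an elementary class. If $L/K$ is a regular extension of such fields and $L^s=LK^s$, then $K\prec L$.
\end{thm}

A field $K$ is \emph{large} if the $K$-points are Zariski dense in every integral $K$-variety with a smooth $K$-point; equivalently, $K\prec_\exists K((t))$. Fields with a nontrivial henselian valuation are large \cite[\S1]{pop}. This covers Laurent series fields and $p$-adically closed fields. It follows from the definition that P$p$C fields are large as well, and so they satisfy \eqref{large}.

\subsection{Results}

\begin{thm}
Every P$p$C field is finitely undecidable.
\end{thm}

\begin{proof}
Let $K$ be P$p$C and $\Sigma\subseteq\Th(K)$ finite. In positive characteristic $K$ is PAC, so we may assume that $K$ has characteristic $0$ and is countable. By \emph{Theorem \ref{pelem}}, the proof of \emph{Lemma \ref{transfer}} applies to P$p$C fields; take $N\geq p$ as in that lemma. Choose $q,s,r$ as in \emph{Corollary \ref{maincor}}. Given a finite graph $\Gamma$, let $L$ be the field of \emph{Lemma \ref{chain}} for $H=H_\Gamma$. It is $N$-close to $K$, and $\Lambda=LE\widetilde K$ has Galois group $H_\Gamma\times G_K$ over $L$.

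\medskip
\noindent\textbf{Claim.} \emph{If an $L$-variety $V$ is integral over $\Lambda$ and has a smooth point in every $p$-adic closure of $LE$, then $V$ has an $L$-point.}

\smallskip
By \emph{Lemma \ref{chain}(1)} it suffices to show that $L(V)$ is admissible. Since $V$ is integral over $\Lambda$, the ring $M=L(V)\otimes_FE$ is a field regular over $K$, namely the function field of $V$ over $LE$. Let $\overline K$ be a $p$-adic closure of $K$. As $K\prec_\exists LE$, we can embed $LE$ over $K$ in an ultrapower $Q$ of $\overline K$. Then $Q$ contains a $p$-adic closure of $LE$, so $V$ has a smooth $Q$-point. By largeness, every nonempty open subset of $V_{LE}$ has a $Q$-point. By compactness, $M$ embeds over $LE$ in an elementary extension of $Q$. Hence every smooth, finitely generated $K$-algebra $R\subseteq M$ has a $\overline K$-point. As $\overline K$ was arbitrary and $\Spec R$ is geometrically irreducible, $R$ has a $K$-point. Every finite subset of $M$ lies in such an $R$, so $K\prec_\exists M$. This proves the claim.

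\medskip
A $p$-adic closure of $LE$ is also one of $L$, so the claim shows that $L$ is P$p$C. Hence $L\models\Sigma$. The claim also applies to the variety $\mathrm{Norm}_{LE/L}(z)=p$, which over $LE$ becomes $z_1\cdots z_{|H|}=p$. So $p$ is a norm from $LE$, and therefore from every $D$-extension of $L$ inside $LE$.

Conversely, let $P/L$ be any $D$-extension from which $p$ is a norm. We show that $P\subseteq\Lambda$. Let $Q$ be a $p$-adic closure of $L$. As $P\otimes_LQ$ is a product of copies of $PQ$, the element $p$ is a norm from $PQ$ to $Q$. Suppose $PQ\neq Q$. Since $D$ is solvable, $PQ/Q$ has a cyclic subextension of degree $\ell\in\{q,s,r\}$, from which $p$ is again a norm. But $\ell\nmid p(p-1)$, so a cyclic extension of $\Q_p$ of degree $\ell$ is unramified and does not have $p$ as a norm. This contradicts $Q\equiv\Q_p$. Thus $P$ lies in every $p$-adic closure of $L$.

Write $P$ as the splitting field of an irreducible $g\in L[T]$ of degree $r$. If $g$ were irreducible over $\Lambda$, the claim for $V=\Spec L[T]/(g)$ would give a root of $g$ in $L$. So $g$ is reducible over the Galois extension $\Lambda$ of $L$. Having prime degree, it splits there, and $P\subseteq\Lambda$.

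Now call two extensions \emph{linked} only if they lie in a common $D$-extension from which $p$ is a norm. This is again uniformly first-order. We have shown that all such $D$-extensions lie in $\Lambda$, and that they include every $D$-extension inside $LE$, the fixed field of $G_K$. The proof of \emph{Lemma \ref{code}} needs only these two properties, so it interprets $\Gamma$ in $L$ by formulae independent of $\Gamma$. \emph{Corollary \ref{undec}} completes the proof.
\end{proof}

\end{document}
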